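\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\mm{\mathfrak{m}}
\def\nn{\mathfrak{n}}
\def\ep{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Flat multiplicities, products, and semistable local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13H15; Secondary 14B05, 14L24.}
\keywords{Lech's inequality, flat multiplicity, semistable local ring.}

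\begin{abstract}
Let $(R,\mm) \to S$ be a flat local homomorphism of Noetherian local
rings containing $\Q$. We prove that Mumford's first flat multiplicity
satisfies $e_1(S) \le e_1(R)\,e_1(S/\mm S)$. In particular, $S$ is
semistable if both $R$ and the closed fiber are, and products of
semistable singularities are semistable. Flatness can be replaced by the
equality $\dim S = \dim R + \dim S/\mm S$. The proof rests on a
description of $e_1$ in terms of Hermitian metrics on Artinian quotients
of the ring. Similar inequalities are obtained for the higher flat
multiplicities.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\mm)$ be a Noetherian local ring of dimension $n$. By a theorem
of Lech~\cite{Lec}, every $\mm$-primary ideal $\fa$ satisfies
$e(\fa) \le n!\,e(R)\,\ell(R/\fa)$. Mumford~\cite{Mum} considered the
best constants in this inequality for $R$ and for the power series rings
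over it,
$$
e_0(R) := \sup_{\fa} \frac{e(\fa)}{n!\,\ell(R/\fa)},
\qquad
e_a(R) := e_0(R[[t_1,\dots,t_a]]),
$$
and called them the \emph{flat multiplicities} of $R$. They satisfy
$e(R) \ge e_0(R) \ge e_1(R) \ge \dots \ge 1$, and we denote their limit
by $e_\infty(R)$. The ring $R$ is \emph{semistable} if $e_1(R) = 1$. The
name comes from geometric invariant theory: the local rings at the closed
points of an asymptotically Chow semistable variety are semistable
(\cite{Mum}, Proposition~3.12). Following Ma and Smirnov~\cite{MS}, we
say that $R$ is \emph{Lech-stable} if $e_0(R) = 1$, and \emph{lim-stable}
if $e_\infty(R) = 1$.

Semistable rings of dimension one and two were studied by Mumford and by
Shah~\cite{Sha}. In higher dimension, Ma and Smirnov have shown that,
under mild hypotheses, semistable singularities are semi-log canonical.
They have also proved that simple normal crossings and generic
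determinantal rings of maximal minors are semistable. Sufficient
conditions are difficult to obtain, since one has to control all the
primary ideals of $R[[t]]$.

The problem considered in this paper is whether semistability is
preserved by products and, more generally, whether the total space of a
family of semistable singularities over a semistable base is semistable.
If the base is regular, one can answer by passing to an associated graded
ring, as in the arguments of Lech and Mumford. This method breaks down
over a singular base, because the tangent cone of a semistable ring need
not even be reduced. We do not know of an earlier general result allowing
both the base and the fiber to be singular. For K-semistability of Fano
varieties, the corresponding product theorem is due to
Zhuang~\cite{Zhu}. We solve the problem in characteristic zero by proving
the following inequality.

\begin{thm}\label{intro-main}
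Let $(R,\mm) \to (S,\nn)$ be a local homomorphism of Noetherian local
rings containing $\Q$, and let $F = S/\mm S$. Assume that
$\dim S = \dim R + \dim F$, as is the case if $S$ is flat over $R$. Then
$$
e_1(S) \le e_1(R)\,e_1(F)
\quad\text{and}\quad
e_\infty(S) \le e_\infty(R)\,e_\infty(F).
$$
In particular, if $R$ and $F$ are semistable (respectively, lim-stable),
then so is $S$.
\end{thm}

Equality holds, for instance, if $R$ is Artinian and $S$ is flat over
$R$. The assumption on the dimensions cannot be dropped, since every
complete local ring is a quotient of a regular one.

The theorem is deduced from a statement in linear algebra
(Theorem~\ref{tensor} below), which is proved by choosing suitable
Hermitian metrics. The same metrics give a formula for $e_1$. Suppose
that $R$ is a $\C$-algebra with residue field $\C$, and let
$V = R/\mm^{qk}$. Given a Hermitian metric on $V$, consider the
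orthogonal projection of $V^{\otimes k}$ onto the orthogonal complement
of the kernel of the multiplication map $V^{\otimes k} \to V$. Add up its
$k$ partial traces, and compress the resulting operator on $V$ to the
orthogonal complement of $\mm^q V$. Let $\tau(q,k)$ be the infimum, over
all metrics, of the largest eigenvalue of this compression.

\begin{thm}\label{intro-metric}
With the above notation, we have
$$
e_1(R) = \sup_{q}\,\limsup_{k \to \infty} \frac{\tau(q,k)}{k^{n+1}}.
$$
\end{thm}

This can be regarded as a local counterpart of Zhang's characterization
of Chow stability by balanced metrics~\cite{Zha}, and it relies in the
same way on the ideas of Kempf and Ness~\cite{KN}. Proving a tensor
product theorem by tensoring good metrics is a known strategy; see
Totaro~\cite{Tot} for filtered vector spaces and Derksen~\cite{Der} for
tensors. Two further points have to be dealt with here. The invariant
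$e_1$ is asymptotic, and must first be converted into a finite
dimensional condition. Moreover, $S$ is only a deformation of a product,
so we need metrics for which multiplication by the elements of $\mm$ has
small norm.

The use of metrics confines us to characteristic zero. Our method also
does not decide whether $e_0(S) \le e_0(R)\,e_0(F)$; a partial result on
$e_0$ is given in the last section.

\section{Basics on weights}\label{S-weights}

All rings are Noetherian, and $0 \in \N$. An ideal of $R[[t]]$ is
\emph{homogeneous} if it has the form $J = \sum_{j} J_j t^j$ for a chain
of ideals $J_0 \subseteq J_1 \subseteq \cdots$ of $R$. In this case
$$
\ell(R[[t]]/J) = \sum_{j \ge 0} \ell(R/J_j)
\quad\text{and}\quad
(J^k)_j = \sum_{j_1 + \dots + j_k = j} J_{j_1}\cdots J_{j_k}.
$$
The following degeneration is standard (compare~\cite{Mum}, \S 3).

\begin{lem}\label{initial}
Let $(S,\nn)$ be a local ring, and let $x \in \nn$ satisfy
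$\dim S/xS = \dim S - 1$. For every $\nn$-primary ideal $J$, there is a
homogeneous ideal $J^* \subset (S/xS)[[t]]$ with the same colength as
$J$ and with $e(J) \le e(J^*)$.
\end{lem}

\begin{proof}
Let $J^*_j$ be the image of $(J : x^j)$ in $S/xS$. Since
$$
(J + x^jS)/(J + x^{j+1}S) \cong (S/xS)/J^*_j,
$$
the colengths of $J$ and $J^*$ agree. The same applies to $J^k$, and
$(J^*)^k \subseteq (J^k)^*$. Letting $k \to \infty$ gives the inequality
between the multiplicities.
\end{proof}

Taking $S = R[[t]]$ and $x = t$, we see that $e_1(R)$ can be computed
using homogeneous ideals only.

Let $V$ be a finite dimensional vector space over a field $K$. A
\emph{weight} $h$ on $V$ is a chain of subspaces
$V_0 \subseteq V_1 \subseteq \cdots$, called its \emph{levels}, with
$V_j = V$ for $j \gg 0$. We set
$$
|h| = \sum_{j \ge 0} \dim V/V_j.
$$
A basis $v_1,\dots,v_d$ is \emph{adapted} to $h$, with weights
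$w_1,\dots,w_d \in \N$, if each $V_j$ is spanned by the $v_i$ with
$w_i \le j$. Then $|h| = \sum w_i$. There is an induced weight $h^{(k)}$
on $V^{\otimes k}$, for which the monomials
$v_{i_1} \otimes \dots \otimes v_{i_k}$ form an adapted basis, with
weights $w_{i_1} + \dots + w_{i_k}$. If $\pi : V^{\otimes k} \to Z$ is a
linear surjection, the images of the levels of $h^{(k)}$ define a weight
$\pi_*h$ on $Z$. By the greedy algorithm, $|\pi_*h|$ is the least total
weight of a set of monomials that $\pi$ maps bijectively to a basis of
$Z$. If $k = 1$, then $|h|$ is the sum of $|\pi_*h|$ and of the
corresponding number for the weight induced on $\ker\pi$.

\begin{defi}
A \emph{triple of degree $k$} consists of a finite dimensional vector
space $V$, a subspace $V'$, and a linear surjection
$\pi : V^{\otimes k} \to V$. Given $C \in \N$, the triple $(V,V',\pi)$ is
\emph{$C$-bounded} if $|\pi_*h| \le C\,|h|$ for every weight $h$ on $V$
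with $V' \subseteq V_0$.
\end{defi}

Suppose now that $K = \C$ and that $V$ has a Hermitian metric. We write
$\|\cdot\|$ for the Hilbert--Schmidt norm. To a weight $h$ we associate
the operator $\hat h$ on $V$ given by the sum of the orthogonal
projections onto the spaces $V_j^\perp$. It is positive semidefinite, and
$\tr \hat h = |h|$. For an operator $a$ on $V$, let
$$
a^{(k)} = a \otimes 1 \otimes \dots \otimes 1 + \dots +
1 \otimes \dots \otimes 1 \otimes a.
$$
Given a surjection $\pi : V^{\otimes k} \to Z$, we denote by $P_\pi$ the
orthogonal projection onto $(\ker\pi)^\perp$, and by $\rho_\pi$ the sum
of the $k$ partial traces of $P_\pi$ on $V$. Thus $\rho_\pi$ is positive
semidefinite, has trace $k\dim Z$, and satisfies
$\tr(a\rho_\pi) = \tr(a^{(k)}P_\pi)$ for all $a$.

\begin{lem}\label{trace}
For every weight $h$ on $V$, we have $|\pi_*h| \le \tr(\hat h\rho_\pi)$.
\end{lem}

\begin{proof}
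Let $E_j$ be the $j$-th level of $h^{(k)}$, and let $Q_j$ be the
orthogonal projection onto it. In an orthonormal basis adapted to $h$,
one sees that $\hat h^{(k)} = \sum_{j \ge 0}(1 - Q_j)$. The operator
$P_\pi Q_j P_\pi$ has rank $\dim \pi(E_j)$ and eigenvalues in $[0,1]$.
Hence $\dim Z/\pi(E_j) \le \tr((1-Q_j)P_\pi)$, and we sum over $j$.
\end{proof}

Finally, recall that a vector $\omega$ in a rational representation of
$\SL(V)$ is \emph{semistable} if some homogeneous invariant polynomial of
positive degree does not vanish at $\omega$. This property is preserved
by field extensions. We will use the Hilbert--Mumford criterion in the
following form.

\begin{thm}[\cite{Kem}, Corollary~4.3]\label{kempf}
Let $K$ be a field of characteristic zero. A $K$-rational vector $\omega$
is semistable if and only if there is no one-parameter subgroup $\lambda$
of $\SL(V)$, defined over $K$, such that
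$\lim_{s \to 0}\lambda(s)\omega = 0$.
\end{thm}

\section{Upper bounds for flat multiplicities}\label{S-statements}

Two results enter the proof of Theorem~\ref{intro-main}. The first one
converts $e_1$ into a finite dimensional condition.

\begin{thm}\label{bounded}
Let $(R,\mm)$ be a local $K$-algebra of dimension $n$ with residue field
$K$. Fix $q \ge 1$ and $\ep > 0$. Then, for all sufficiently large $k$
and all $L \ge q$, the triple formed by $R/\mm^L$, by $\mm^q/\mm^L$, and
by the $k$-fold multiplication map is
$\lceil (e_1(R) + \ep)k^{n+1} \rceil$-bounded.
\end{thm}

The second one concerns tensor products of triples and their
deformations. Let $A$ be a finite dimensional local $K$-algebra with
maximal ideal $\mm_A$ and residue field $K$, and let
$\pi_A : A^{\otimes k} \to A$ be the multiplication. Let $(W,W',\pi_W)$
be a triple of degree $k$, and let
$$
\mu : A \otimes W^{\otimes k} \to A \otimes W
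$$
be an $A$-linear map whose reduction modulo $\mm_A$ is $\pi_W$. By
Nakayama's lemma, the map
$$
\pi := \mu \circ (\pi_A \otimes 1) :
(A \otimes W)^{\otimes k} = A^{\otimes k} \otimes W^{\otimes k}
\to A \otimes W
$$
is surjective.

\begin{thm}\label{tensor}
In this situation, assume that $K$ has characteristic zero, that
$(A,A',\pi_A)$ is $C_1$-bounded for a subspace $A' \subseteq A$, and that
$(W,W',\pi_W)$ is $C_2$-bounded. Let $h$ be a weight on $A \otimes W$
whose levels are $A$-submodules containing
$A' \otimes W + A \otimes W'$. Then
$$
|\pi_*h| \le \frac{(C_1+1)(C_2+1)}{k}\,|h|.
$$
\end{thm}

Both theorems are proved in the next section. Granting them, we obtain
Theorem~\ref{intro-main} as the cases $a = b = 1$ and $a,b \to \infty$ of
the following statement.

\begin{thm}\label{main}
Let $R$, $S$ and $F$ be as in Theorem~\ref{intro-main}. Then
$$
e_{a+b-1}(S) \le e_a(R)\,e_b(F) \quad\text{for all $a,b \ge 1$.}
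$$
\end{thm}

\begin{proof}
The closed fiber of $R[[t_1,\dots,t_{a-1}]] \to S[[t_1,\dots,t_{a+b-2}]]$
is a power series ring in $b-1$ variables over $F$. So we may assume that
$a = b = 1$. Flat multiplicities do not change under completion, hence we
may also assume that $R$ and $S$ are complete. Let $K$ be a coefficient
field of $R$. Since the characteristic is zero, the image of $K$ is
contained in a coefficient field $K'$ of $S$ (\cite{Mat}, Theorem~28.3).
Set $n = \dim R$ and $m = \dim F$.

Let $J \subset S[[t]]$ be a proper homogeneous ideal of finite colength,
and choose $q$ with $\nn^q \subseteq J_0$. Fix $\ep > 0$, let $k$ be
large, and set $L = qk$. We work over $K'$ with
$$
A = (R/\mm^L) \otimes_K K', \quad A' = \mm^qA, \qquad
W = F/\nn^LF, \quad W' = \nn^qW,
$$
and we let $\pi_W$ be the $k$-fold multiplication of $W$. By
Theorem~\ref{bounded}, the two triples are bounded with constants
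$$
C_1 = \lceil (e_1(R) + \ep)k^{n+1} \rceil
\quad\text{and}\quad
C_2 = \lceil (e_1(F) + \ep)k^{m+1} \rceil.
$$
For the first triple we are also using that boundedness is preserved by
field extensions; this is part of Lemma~\ref{semistable} below.

Choose a $K'$-linear section $s : W \to S/\nn^L$ of the projection, with
$s(W') \subseteq \nn^q/\nn^L$, and define
$$
\theta : A \otimes W \to S/\nn^L, \qquad \theta(x \otimes w) = x\,s(w).
$$
This map is $A$-linear, and it is surjective by Nakayama's lemma. For
$w_1,\dots,w_k \in W$, the difference
$s(w_1)\cdots s(w_k) - s(w_1\cdots w_k)$ lies in
$\mm(S/\nn^L) = \theta(\mm_A \otimes W)$. Lifting these differences on a
basis of $W^{\otimes k}$, we find an $A$-linear map $\mu$, reducing to
$\pi_W$, such that
$$
\theta(\mu(1 \otimes w_1 \otimes \dots \otimes w_k))
= s(w_1)\cdots s(w_k).
$$
The corresponding map $\pi$ satisfies
\begin{equation}\label{theta}
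\theta(\pi(z_1 \otimes \dots \otimes z_k)) = \theta(z_1)\cdots\theta(z_k)
\quad\text{for all $z_i \in A \otimes W$.}
\end{equation}

Let $h$ be the weight on $A \otimes W$ with levels
$\theta^{-1}(J_j/\nn^L)$. These are $A$-submodules containing
$A' \otimes W + A \otimes W'$, and $|h| = \ell(S[[t]]/J)$. Note that
$\nn^L \subseteq (J^k)_0$. By~\eqref{theta}, $\theta$ maps the $j$-th
level of $\pi_*h$ into $(J^k)_j/\nn^L$. Therefore Theorem~\ref{tensor}
gives
$$
\ell(S[[t]]/J^k) \le |\pi_*h| \le
\frac{(C_1+1)(C_2+1)}{k}\,\ell(S[[t]]/J).
$$
Now $S[[t]]$ has dimension $n+m+1$. Dividing by $k^{n+m+1}$ and letting
$k \to \infty$, we get
$$
\frac{e(J)}{(n+m+1)!} \le (e_1(R)+\ep)(e_1(F)+\ep)\,\ell(S[[t]]/J).
$$
Since $\ep$ is arbitrary, the theorem follows from Lemma~\ref{initial}.
\end{proof}

\section{Proofs of Theorem~\ref{bounded} and
Theorem~\ref{tensor}}\label{S-proofs}

For Theorem~\ref{bounded}, we compare $|\pi_*h|$ with the colength of a
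power of an ideal of $R[[t]]$, as Mumford does for Chow weights
in~\cite{Mum}, \S 2. The estimate has to be uniform in $h$, and for this
we need the following standard finiteness property.

\begin{lem}\label{finite}
Let $B$ be a local $K$-algebra with residue field $K$, and let $I_0$ be
an ideal of finite colength. As $I$ varies among the ideals containing
$I_0$, only finitely many functions $r \mapsto \ell(B/I^r)$ occur.
\end{lem}

\begin{proof}
These ideals are the $K$-points of a closed subscheme of a finite union
of Grassmannians of $B/I_0$. Let $Y$ be an integral, affine, locally
closed subscheme of it, with coordinate ring $D$, and let
$\mathcal I \subseteq B \otimes_K D$ be the universal ideal. The graded
ring $\bigoplus \mathcal I^r/\mathcal I^{r+1}$ is a finitely generated
$D$-algebra. By generic freeness, after shrinking $Y$ all its graded
pieces are projective over $D$. Then each $(B \otimes_K D)/\mathcal I^r$
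is a finite projective $D$-module, and its fiber at the $K$-point
corresponding to $I$ is $B/I^r$. We conclude by Noetherian induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounded}]
Let $\pi$ be the $k$-fold multiplication of $V = R/\mm^L$, and let $h$ be
a weight on $V$ with $\mm^qV \subseteq V_0$. Set $u = \ell(R/\mm^q)$.
Choose $v_1,\dots,v_u \in R$ lifting an adapted basis of $R/\mm^q$, with
weights $w_1,\dots,w_u$, and let $T = \max w_i$. Then
$T \le \sum w_i = |h|$, and we may assume that $T > 0$. The levels of
$\pi_*h$ of index $j \ge kT$ are equal to $V$. If $n = 0$, this gives
$|\pi_*h| \le k\,\ell(R)\,|h|$, which is enough because the maximal ideal
of $R[[t]]$ has multiplicity $\ell(R)$. From now on we suppose that
$n \ge 1$.

Consider the homogeneous ideal
$$
\fa = (\mm^q, v_1t^{w_1},\dots,v_ut^{w_u}) \subseteq R[[t]].
$$
We refer to the $v_i$ and to the elements of $\mm^q$ as generators, the
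latter having weight zero. Then $(\fa^r)_j$ is generated by the products
of $r$ generators of total weight at most $j$. Since $\mm^q$ is an ideal,
the $j$-th level of $\pi_*h$ contains the image of $\mm^q(\fa^{k-1})_j$.

Let $T_0$ be the least weight of a $v_i$ that is a unit. If $j \ge kT_0$,
then $(\fa^{k-1})_j = R$, so the $j$-th level has codimension at most
$u$. If $j < kT_0$, then a product of $k+q$ generators of total weight at
most $j$ has fewer than $k$ factors that are units. At least $q$ of its
factors are thus in $\mm$, and hence
$(\fa^{k+q})_j \subseteq \mm^q(\fa^{k-1})_j$. Summing over $j < kT$, we
obtain
\begin{equation}\label{compare}
|\pi_*h| \le \ell(R[[t]]/\fa^{k+q}) + ku\,|h|.
\end{equation}

Next we reduce to a bounded family of ideals. Fix a positive integer $D$,
let $w_i' = \lceil Dw_i/T \rceil$, and let $\fb$ be defined in the same
way as $\fa$, using the weights $w_i'$. For real $y \ge 0$, let $I_r(y)$
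be the ideal of $R$ generated by the products of $r$ generators of total
weight at most $y$. Then
$$
\ell(R[[t]]/\fa^r) = \int_0^\infty \ell(R/I_r(y))\,dy.
$$
The right hand side makes sense for non-negative real weights, is
non-decreasing in each of them, and is homogeneous of degree one. As
$w_i \le (T/D)w_i'$, it follows that
\begin{equation}\label{round}
\ell(R[[t]]/\fa^r) \le \frac TD\,\ell(R[[t]]/\fb^r).
\end{equation}
We also have
\begin{equation}\label{colength}
\frac TD\,\ell(R[[t]]/\fb) \le \frac TD \sum w_i'
\le \Big(1 + \frac uD\Big)|h|.
\end{equation}
The ideal $\fb$ contains $(\mm^q,t^D)$. Given $\delta > 0$,
Lemma~\ref{finite} and the definition of $e_1(R)$ provide an $r_0$,
depending only on $R$, $q$, $D$ and $\delta$, such that
$$
\ell(R[[t]]/\fb^r) \le (e_1(R) + \delta)\,r^{n+1}\,\ell(R[[t]]/\fb)
\quad\text{for $r \ge r_0$}
$$
(both sides vanish if $\fb$ is the unit ideal). Combining this
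with~\eqref{compare}, \eqref{round} and~\eqref{colength}, we get
$$
|\pi_*h| \le
\Big((e_1(R)+\delta)\Big(1 + \frac uD\Big)(k+q)^{n+1} + ku\Big)|h|
\quad\text{for $k \ge r_0$.}
$$
Since $n \ge 1$, it remains to take $\delta$ small, $D$ large, and then
$k$ large.
\end{proof}

We now turn to Theorem~\ref{tensor}. We first express the boundedness of
a triple as the semistability of a vector. Almost minimizing the norm of
this vector produces a metric for which $\rho_\pi$ is bounded on the
orthogonal complement of $V'$. For an actual tensor product, such metrics
on the two factors would suffice, by Lemma~\ref{trace}. To deal with a
deformation, we add a penalty that forces $\mm_A$ to act with small norm.
The penalty creates a new term in the estimate, but this term has the
right sign on submodules.

Let $(V,V',\pi)$ be a triple of degree $k$, and let $C \in \N$. Write
$d = \dim V$ and $u = \dim V/V'$, let $p : V \to V/V'$ be the projection,
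and fix an isomorphism $\iota : V \to K^d$. Set
$$
M = kd \quad\text{and}\quad N = (M+C)d - kd - Mu.
$$
If $N \ge 0$, we define
$$
\omega = (\wedge^d\pi) \otimes (\wedge^up)^{\otimes M}
\otimes \iota^{\otimes N}.
$$
The group $\SL(V)$ acts here through the sources of the three maps, and
trivially on their targets. Note that $\omega$ is a tensor of total
degree $(M+C)d$ on $V$.

\begin{lem}\label{semistable}
Assume that $K$ has characteristic zero and that $(V,V',\pi)$ is
$C$-bounded. Then $N \ge 0$, the vector $\omega$ is semistable, and the
triple remains $C$-bounded over every extension of $K$.
\end{lem}

\begin{proof}
Let $h$ be any weight on $V$, and let $h'$ be the weight with levels
$V_j + V'$, so that $|h'| = |p_*h|$. Let $b$ be the least index such that
$V' \subseteq V_b$. Then $b \le |h| - |p_*h|$ and
$V_j + V' \subseteq V_{j+b}$. Hence
$$
|\pi_*h| \le |\pi_*h'| + kbd \le C\,|p_*h| + M(|h| - |p_*h|),
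$$
and in particular
\begin{equation}\label{HM}
|\pi_*h| + M\,|p_*h| \le (M+C)\,|h|.
\end{equation}
If all the weights of $h$ are equal to $1$, this says that $N \ge 0$.

Given a basis $v_i$ adapted to $h$, with weights $w_i$, let $\lambda$ be
the one-parameter subgroup of $\SL(V)$ defined by
$\lambda(s)^{-1}v_i = s^{dw_i - |h|}v_i$. By the description of
$|\pi_*h|$ and $|p_*h|$ in terms of monomials, the lowest power of $s$
occurring in $\lambda(s)\omega$ has exponent
\begin{equation}\label{exponent}
d\,\big(|\pi_*h| + M\,|p_*h| + N\min w_i - (M+C)\,|h|\big).
\end{equation}
The $d$-th power of any one-parameter subgroup defined over $K$ is of
this form with $\min w_i = 0$, and then~\eqref{exponent} is not positive
by~\eqref{HM}. So $\omega$ is semistable by Theorem~\ref{kempf}.

It follows that $\omega$ is semistable over any extension of $K$, so
that~\eqref{exponent} is not positive for any weight defined over the
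extension. If $V' \subseteq V_0$, then $|p_*h| = |h|$, and we get
$|\pi_*h| \le C\,|h|$.
\end{proof}

\begin{prop}\label{metric}
Let $(V,V',\pi)$ be a $C$-bounded triple over $\C$, and let
$x_1,\dots,x_\nu$ be operators on $V$. There is a constant $\Gamma$ with
the following property. For every $\Lambda \ge 0$, there is a Hermitian
metric on $V$ such that
$$
\Pi(\rho_\pi + \Lambda B)\Pi \le (C+1)\Pi
\quad\text{and}\quad
\Lambda\|B\| \le \Gamma,
$$
where $B = \sum_i (x_i^*x_i - x_ix_i^*)$ and $\Pi$ is the orthogonal
projection onto $(V')^\perp$.
\end{prop}

\begin{proof}
Fix a basis of $V$, and fix metrics on the targets of $\pi$, $p$ and
$\iota$. For a Hermitian metric $H$ on $V$, set
$$
\Phi(H) = \log\det(\pi\pi^*) + M\log\det(pp^*)
+ N\log\tr(\iota\iota^*) + (M+C)\log\det H,
$$
where $H$ is used on the sources to form the adjoints. The first three
terms add up to $\log\|\omega\|_H^2$. The function $\Phi$ is unchanged
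when $H$ is rescaled, and $\SL(V)$ acts transitively on the metrics of
determinant one. By Lemma~\ref{semistable}, the orbit of $\omega$ stays
away from the origin. Therefore $\Phi$ is bounded below, and so is
$$
\Psi(H) = \Phi(H) + \Lambda\sum_i \|x_i\|_H^2.
$$

Let $a$ be self-adjoint with respect to $H$, and consider the path
$H_s(v,w) = H(e^{-sa}v,w)$. With respect to $H_s$, the adjoint of $\pi$
is $e^{sa^{(k)}}\pi^*$ and the adjoint of $x_i$ is $e^{sa}x_i^*e^{-sa}$.
Since $P_\pi = \pi^*(\pi\pi^*)^{-1}\pi$ and $\Pi = p^*(pp^*)^{-1}p$, the
derivative of $\Psi(H_s)$ at $s = 0$ equals $\tr(aG)$, where
$$
G = \rho_\pi + M\Pi + N\sigma + \Lambda B - (M+C)
\quad\text{and}\quad
\sigma = \frac{\iota^*\iota}{\tr(\iota^*\iota)}.
$$

The space of Hermitian metrics has a complete Riemannian structure for
which the above path has speed $\|a\|$. If we add to $\Psi$ the distance
from a fixed point, we obtain a proper function that is bounded below. At
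a minimum of this function, we have $\|G\| \le 1$. Compressing the
inequality $G \le 1$ by $\Pi$ and using $N\sigma \ge 0$, we get the first
assertion. The second one holds because $\rho_\pi$, $\Pi$ and $\sigma$
are positive semidefinite, with traces independent of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tensor}]
All the data, including $h$, are defined over a finitely generated
subfield of $K$, over which the two triples are still bounded. We embed
this subfield in $\C$. By Lemma~\ref{semistable}, we may thus assume that
$K = \C$.

Let $x_1,\dots,x_\nu$ be a basis of $\mm_A$, acting on $A$ by
multiplication. We can write
$$
\mu = 1 \otimes \pi_W + \sum_i x_i \otimes \varphi_i
$$
for some linear maps $\varphi_i : W^{\otimes k} \to W$. We fix on $W$ a
metric given by Proposition~\ref{metric} with $\Lambda = 0$. On $A$ we
take a metric given by the same proposition for the operators $x_i$ and a
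parameter $\Lambda$, which will tend to infinity. With the evident
notation, we have
\begin{equation}\label{two}
\Pi_A(\rho_A + \Lambda B)\Pi_A \le (C_1+1)\Pi_A
\quad\text{and}\quad
\Pi_W\rho_W\Pi_W \le (C_2+1)\Pi_W.
\end{equation}
We give $A \otimes W$ the tensor product metric.

We will use twice the following identity, which is familiar from the
theory of quiver representations~\cite{Kin}. Suppose that an operator $x$
on a Hermitian space preserves a subspace $E$, and let $P$ be the
orthogonal projection onto $E^\perp$. Then $Px = PxP$, and so
\begin{equation}\label{sign}
\tr\big(P(x^*x - xx^*)\big) = \|xP\|^2 - \|PxP\|^2 = \|(1-P)xP\|^2.
\end{equation}

\begin{lem}\label{small}
As $\Lambda \to \infty$, we have
$\big\|\rho_\pi - \frac1k\,\rho_A \otimes \rho_W\big\| \to 0$.
\end{lem}

\begin{proof}
Choose $L$ with $\mm_A^L = 0$, and let $P_j$ be the orthogonal projection
onto $(\mm_A^j)^\perp$. The space $A$ is the orthogonal sum of the spaces
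$\mm_A^{j-1} \cap (\mm_A^j)^\perp$ for $1 \le j \le L$. On the $j$-th of
them, $x_i$ agrees with $(1-P_j)x_iP_j$. Hence, by~\eqref{sign},
$$
\sum_i\|x_i\|^2 \le \sum_{j=1}^L \tr(P_jB) \le L\,(\dim A)\,\|B\|.
$$
The right hand side tends to zero, since $\Lambda\|B\| \le \Gamma$.

Let $Q = (\ker\pi_A)^\perp \subseteq A^{\otimes k}$. Under the
isomorphism $Q \cong A$ given by $\pi_A$, multiplication by $x_i$
corresponds to the compression $\tilde x_i$ of
$x_i \otimes 1 \otimes \dots \otimes 1$ to $Q$. In particular,
$\|\tilde x_i\| \to 0$. The space $(\ker\pi)^\perp$ is the orthogonal
complement, inside $Q \otimes W^{\otimes k}$, of the kernel of
$$
\tilde\mu = 1 \otimes \pi_W + \sum_i \tilde x_i \otimes \varphi_i :
Q \otimes W^{\otimes k} \to Q \otimes W.
$$
Neither the $\varphi_i$ nor the metric on $W$ depend on $\Lambda$. So, in
orthonormal bases of $Q$, the matrix of $\tilde\mu$ converges to the
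fixed matrix of the surjective map $1 \otimes \pi_W$. From the formula
$\tilde\mu^*(\tilde\mu\tilde\mu^*)^{-1}\tilde\mu$ for the projection, we
deduce that $\|P_\pi - P_{\pi_A} \otimes P_{\pi_W}\| \to 0$. Finally, the
multiplication of $A$ is commutative, so each of the $k$ partial traces
of $P_{\pi_A}$ is equal to $\rho_A/k$. The sum of the partial traces of
$P_{\pi_A} \otimes P_{\pi_W}$ is therefore
$\frac1k\,\rho_A \otimes \rho_W$.
\end{proof}

We can now finish the proof of the theorem. The levels of $h$ contain
$A' \otimes W + A \otimes W'$, hence
$$
\hat h = (\Pi_A \otimes \Pi_W)\,\hat h\,(\Pi_A \otimes \Pi_W).
$$
They are also preserved by the operators $x_i \otimes 1$, so
that~\eqref{sign} gives $\tr(\hat h(B \otimes 1)) \ge 0$. Using these two
facts, the positivity of $\hat h$ and $\rho_A$, and~\eqref{two}, we find
\begin{align*}
\tr\big(\hat h(\rho_A \otimes \rho_W)\big)
&\le (C_2+1)\tr\big(\hat h(\rho_A \otimes 1)\big) \\
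&\le (C_2+1)\tr\big(\hat h((\rho_A + \Lambda B) \otimes 1)\big) \\
&\le (C_1+1)(C_2+1)\,|h|.
\end{align*}
Since $\|\hat h\| \le |h|$, Lemma~\ref{trace} yields
$$
|\pi_*h| \le \frac{(C_1+1)(C_2+1)}{k}\,|h|
+ \Big\|\rho_\pi - \frac1k\,\rho_A \otimes \rho_W\Big\|\,|h|.
$$
We let $\Lambda \to \infty$ and apply Lemma~\ref{small}.
\end{proof}

\section{A Hermitian formula for the first flat multiplicity}

In this section $(R,\mm)$ is an $n$-dimensional local $\C$-algebra with
residue field $\C$. For $q,k \ge 1$, consider the triple with
$V = R/\mm^{qk}$, $V' = \mm^qV$, and $\pi$ the $k$-fold multiplication.
In the notation of the previous section, the number $\tau(q,k)$ defined
in the introduction is the infimum, over all Hermitian metrics on $V$, of
the largest eigenvalue of $\Pi\rho_\pi\Pi$.

\begin{proof}[Proof of Theorem~\ref{intro-metric}]
Let $\tau(q) = \limsup_k \tau(q,k)/k^{n+1}$. By Theorem~\ref{bounded} and
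Proposition~\ref{metric}, applied with $\Lambda = 0$, we have
$\tau(q) \le e_1(R)$ for every $q$.

Conversely, let $J \subset R[[t]]$ be a proper homogeneous ideal of
finite colength, and choose $q$ with $\mm^q \subseteq J_0$. The ideals
$J_j$ define a weight $h$ on $V$ with $\hat h = \Pi\hat h\Pi$ for every
metric, and we have $|h| = \ell(R[[t]]/J)$ and
$|\pi_*h| = \ell(R[[t]]/J^k)$. Thus Lemma~\ref{trace} gives
$$
\ell(R[[t]]/J^k) \le \tau(q,k)\,\ell(R[[t]]/J).
$$
Hence $e(J) \le (n+1)!\,\tau(q)\,\ell(R[[t]]/J)$, and we conclude by
Lemma~\ref{initial}.
\end{proof}

\section{Products, families, and Lech-stability}

Let $K$ be a field of characteristic zero. For products, the assertion of
Theorem~\ref{intro-main} on lim-stability has a converse.

\begin{cor}\label{product}
Let $R$ and $F$ be complete local $K$-algebras with residue field $K$,
and let $S = R \mathbin{\widehat\otimes}_K F$. If $R$ and $F$ are
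semistable, then so is $S$. Moreover,
$$
\max\{e_\infty(R),e_\infty(F)\} \le e_\infty(S)
\le e_\infty(R)\,e_\infty(F),
$$
so $S$ is lim-stable if and only if both $R$ and $F$ are.
\end{cor}

\begin{proof}
Only the lower bound remains to be checked, and it follows by a standard
argument. Let $y = (y_1,\dots,y_m)$ be a system of parameters of $F$. As
a module over $K[[y]]$, the ring $F$ has rank $e(yF)$ and is generated by
$\ell(F/yF)$ elements. The ring $B = R[[y,t_1,\dots,t_a]]$ is flat over
$K[[y]]$, and $B \otimes_{K[[y]]} F$ is equal to
$S' = S[[t_1,\dots,t_a]]$. Hence, for every proper ideal $I \subset B$ of
finite colength,
$$
e(IS') = e(yF)\,e(I)
\quad\text{and}\quad
\ell(S'/IS') \le \ell(F/yF)\,\ell(B/I).
$$
If the $y_i$ are replaced by higher and higher powers, the ratio
$\ell(F/yF)/e(yF)$ tends to one (\cite{Mat}, Theorem~14.12). Therefore
$e_a(S) \ge e_{a+m}(R)$ for all $a$. The roles of $R$ and $F$ can be
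exchanged.
\end{proof}

Theorem~\ref{intro-main} applies as well to a flat morphism $X \to Y$ of
complex varieties. If $Y$ and the closed fibers have semistable local
rings at all closed points, then the same is true for $X$. By Mumford's
result quoted in the introduction, the hypothesis holds when $Y$ and the
fibers are projective and asymptotically Chow semistable.

\begin{eg}
Let $(R,\mm)$ be a semistable local ring containing $\Q$, and let $g$ be
any element of $\mm R[[x_1,\dots,x_r]]$. Then
$$
S = R[[x_1,\dots,x_r]]/(x_1\cdots x_r - g)
$$
is semistable. Indeed, the dimensions add up, and the closed fiber is a
simple normal crossing, which is semistable by~\cite{MS}. By the same
paper, one can take for $R$ a rational double point, or the local ring at
the vertex of the cone over a rational normal curve of degree at most
$6$. For $R = \C[[u,v,w]]/(u^2+v^3+w^5)$, the tangent cone is a double
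plane, and all its flat multiplicities are equal to $2$. So the
conclusion cannot be reached by replacing $R$ with its tangent cone.
\end{eg}

We end with what our results give for $e_0$.

\begin{cor}\label{lech}
Let $R$, $S$ and $F$ be as in Theorem~\ref{intro-main}, and let
$x \in \mm$ satisfy $\dim R/xR = \dim R - 1$. Then
$$
e_0(S) \le e_1(R/xR)\,e_1(F).
$$
In particular, $S$ is Lech-stable if $R/xR$ and $F$ are semistable.
\end{cor}

\begin{proof}
We have $\dim S - 1 \le \dim S/xS \le \dim R/xR + \dim F$ by~\cite{Mat},
Theorem~15.1, so both inequalities are equalities. Lemma~\ref{initial}
gives $e_0(S) \le e_1(S/xS)$, and we apply Theorem~\ref{intro-main} to
the homomorphism $R/xR \to S/xS$.
\end{proof}

\begin{rmk}
The extra variable $t$ is essential to our argument. It turns an ideal
into a weight, and the bound of Lemma~\ref{trace} is linear in $\hat h$.
We have no substitute for this bound for the ideals of $S$ itself, and so
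we do not know whether $e_1(R/xR)$ can be replaced by $e_0(R)$ in
Corollary~\ref{lech}.
\end{rmk}

\begin{thebibliography}{Mum}

\bibitem[Der]{Der}
H.~Derksen, The $G$-stable rank for tensors and the cap set problem,
Algebra Number Theory \textbf{16} (2022), 1071--1097.

\bibitem[Kem]{Kem}
G.~Kempf, Instability in invariant theory,
Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem[KN]{KN}
G.~Kempf and L.~Ness, The length of vectors in representation spaces, in
\emph{Algebraic Geometry (Copenhagen, 1978)}, Lecture Notes in Math.
\textbf{732}, Springer, 1979, 233--243.

\bibitem[Kin]{Kin}
A.~King, Moduli of representations of finite-dimensional algebras,
Quart. J. Math. Oxford (2) \textbf{45} (1994), 515--530.

\bibitem[Lec]{Lec}
C.~Lech, Note on multiplicities of ideals,
Ark. Mat. \textbf{4} (1960), 63--86.

\bibitem[MS]{MS}
L.~Ma and I.~Smirnov, Lech--Mumford constant and stability of local
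rings, preprint, arXiv:2508.19893.

\bibitem[Mat]{Mat}
H.~Matsumura, \emph{Commutative Ring Theory},
Cambridge University Press, 1986.

\bibitem[Mum]{Mum}
D.~Mumford, Stability of projective varieties,
Enseign. Math. (2) \textbf{23} (1977), 39--110.

\bibitem[Sha]{Sha}
J.~Shah, Stability of two-dimensional local rings. I,
Invent. Math. \textbf{64} (1981), 297--343.

\bibitem[Tot]{Tot}
B.~Totaro, Tensor products of semistables are semistable, in
\emph{Geometry and Analysis on Complex Manifolds},
World Scientific, 1994, 242--250.

\bibitem[Zha]{Zha}
S.~Zhang, Heights and reductions of semi-stable varieties,
Compositio Math. \textbf{104} (1996), 77--105.

\bibitem[Zhu]{Zhu}
Z.~Zhuang, Product theorem for K-stability,
Adv. Math. \textbf{371} (2020), 107250.

\end{thebibliography}

\end{document}
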